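# A direct proof of Astashkin's tensor product theorem for Lorentz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astashkin proved by complex interpolation that the tensor product maps $L_{pr}\times L_{pq}$ boundedly into the Lorentz–Zygmund space $L_{pq}(\log L)^{1/r-1/p}$ when $p\le r\le q\le\infty$. We give a short proof from Tonelli's theorem and the inequalities of Hölder and Minkowski. It treats all exponents at once, works for every $0<p<\infty$, and gives the best constant that is independent of $r$ and $q$, namely $(e/(e-1))^{1/p}$.

## 1. The theorem and its background

Let $I=[0,1]$ and let $\mu$ denote Lebesgue measure. For a measurable function $f$ on $I$ or $I\times I$, put
$$
n_f(\lambda)=\mu\{|f|>\lambda\},\qquad f^*(u)=\inf\{\lambda>0:\ n_f(\lambda)\le u\}.
$$
Thus $f^*(u)>\lambda$ if and only if $u<n_f(\lambda)$.

Fix $0<p<\infty$. For real $\alpha$ let $\varphi_\alpha(u)=u^{1/p}\ln^\alpha(e/u)$ on $(0,1]$, with $\varphi_\alpha(0)=0$. The spaces $L_{pq}(\log L)^\alpha$ and $L_{pq}$ are defined by the quasi-norms
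$$
\|f\|_{p,\alpha,q}=\|f^*(u)\varphi_\alpha(u)\|_{L^q(du/u)},\qquad \|f\|_{pq}=\|f\|_{p,0,q}.
$$
In all norms, $s$ and $u$ range over $(0,1)$ and $\lambda$ ranges over $(0,\infty)$. We write $(x\otimes y)(s,t)=x(s)y(t)$ and $1/\infty=0$.

**Theorem.** *Let $0<p<\infty$ and $p\le r\le q\le\infty$, and put*
$$
\alpha=\frac1r-\frac1p,\qquad C_p=\Big(\frac e{e-1}\Big)^{1/p}.
$$
*Let $x\in L_{pr}$ and $y\in L_{pq}$.*

**(a)** $\ \|x\otimes y\|_{p,\alpha,q}\le C_p\,\|x\|_{pr}\,\|y\|_{pq}$.

**(b)** *If $p<r<q=\infty$, then $x\otimes y$ lies in $(L_{p\infty}(\log L)^\alpha)^0$, the closure of $L_\infty(I\times I)$ in $L_{p\infty}(\log L)^\alpha$.*

For $1<p<\infty$ and with an unspecified constant, this is the full statement of Astashkin's main result [1, Theorem 2.1]. In that range the quasi-norms are equivalent to norms, and boundedness and closure mean the same for either.

### Previous work

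O'Neil [6] proved that, for $1<p<\infty$ and $1\le q,r,v\le\infty$, the tensor product is bounded from $L_{pr}\times L_{pq}$ to $L_{pv}$ exactly when
$$
\max(q,r)\le v\quad\text{and}\quad \frac1p+\frac1v\le\frac1q+\frac1r .
$$
This contains the case $r=p$ of Astashkin's theorem, in which there is no logarithm. That case also has a known direct proof: apply Tonelli's theorem to the distribution function and then use Minkowski's inequality. See Mandel [5, Lemma 3], who credits the case $q=\infty$ to Chen and Sun [4, Theorem 2.4]. We follow the same outline.

The only earlier proof of the full theorem that I know is the one in [1]. It has four ingredients:

1. O'Neil's endpoint estimate for $r=p$.
2. A separate endpoint estimate for $r=q=\infty$.
3. Calderón's bilinear complex interpolation theorem.
4. The identification of the complex interpolation spaces of Lorentz–Zygmund couples, including the nonseparable ones. This is [1, Lemma 2.3], whose proof is referred to [2].

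### What is new

The proof below needs none of these four ingredients. Its new step is inequality (2). We write the measure $m$ of a level set of $x\otimes y$ as an integral over $(0,1)$, and discard the interval $(0,m/e)$, whose length depends on the quantity being estimated. This loses at most $m/e$. The remaining interval has $ds/s$-measure exactly $\ln(e/m)$, so Hölder's inequality produces the Lorentz–Zygmund weight directly.

The range $0<p\le1$ and the optimal uniform constant need no extra work in the proof. Section 2 contains the whole proof. Section 3, which is not needed for it, shows sharpness and records an extension to mixed norms.

## 2. Proof of the theorem

### Step 1. The layer-cake formula

For every measurable $f$ and every $\alpha\le0$,
$$
\|f\|_{p,\alpha,q}\le p^{1/q}\,\big\|\lambda\,\varphi_\alpha(n_f(\lambda))\big\|_{L^q(d\lambda/\lambda)},
\qquad\text{with equality if }\alpha=0. \tag{1}
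$$
This is standard, and we recall the reason. If $q<\infty$, Tonelli's theorem gives
$$
\|f\|_{p,\alpha,q}^q=\int_0^\infty\lambda^q\left[q\int_0^{n_f(\lambda)}u^{q/p}\ln^{\alpha q}(e/u)\,\frac{du}u\right]\frac{d\lambda}\lambda .
$$
The factor $\ln^{\alpha q}(e/u)$ is nondecreasing in $u$. Hence the bracket is at most $p\,\varphi_\alpha(n_f(\lambda))^q$, with equality if $\alpha=0$. If $q=\infty$, both sides of (1) equal $\sup\{\lambda\varphi_\alpha(u):0<u<n_f(\lambda)\}$, because $\varphi_\alpha$ is continuous and increasing.

### Step 2. One level set

Fix $\lambda>0$ and put
$$
m=n_{x\otimes y}(\lambda),\qquad h(s)=n_{x^*(s)y}(\lambda)=\mu\{t\in I:\ x^*(s)|y(t)|>\lambda\}.
$$
Since $|x|$ and $x^*$ are equimeasurable, Tonelli's theorem gives $m=\int_0^1h(s)\,ds$. Suppose $m>0$. As $0\le h\le1$, the interval $(0,m/e)$ contributes at most $m/e$ to this integral. Hölder's inequality for the measure $ds/s$, with exponent $r/p\ge1$, therefore gives
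$$
\Big(1-\frac1e\Big)m\ \le\ \int_{m/e}^1 s\,h(s)\,\frac{ds}s\ \le\ \Big(\ln\frac em\Big)^{1-p/r}\,\|s\,h(s)\|_{L^{r/p}(ds/s)} . \tag{2}
$$
Now $1-p/r=-\alpha p$. Dividing by the power of the logarithm and taking $p$-th roots, we get
$$
\varphi_\alpha\big(n_{x\otimes y}(\lambda)\big)\le C_p\,\big\|s^{1/p}\,n_{x^*(s)y}(\lambda)^{1/p}\big\|_{L^r(ds/s)} . \tag{3}
$$
This holds trivially when $m=0$.

### Step 3. Integration over the levels

Insert (3) into (1). Since $r\le q$, Minkowski's integral inequality lets us interchange the two norms. The equality case of (1), applied to the function $x^*(s)y$, then evaluates the inner norm:
$$
\begin{aligned}
\|x\otimes y\|_{p,\alpha,q}
&\le C_p\,p^{1/q}\,\Big\|\,\big\|s^{1/p}\lambda\,n_{x^*(s)y}(\lambda)^{1/p}\big\|_{L^r(ds/s)}\Big\|_{L^q(d\lambda/\lambda)}\\
&\le C_p\,p^{1/q}\,\Big\|\,\big\|s^{1/p}\lambda\,n_{x^*(s)y}(\lambda)^{1/p}\big\|_{L^q(d\lambda/\lambda)}\Big\|_{L^r(ds/s)}\\
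&= C_p\,\Big\|s^{1/p}x^*(s)\,\|y\|_{pq}\Big\|_{L^r(ds/s)}\\
&= C_p\,\|x\|_{pr}\,\|y\|_{pq}.
\end{aligned}
$$
This proves (a).

### Step 4. The closure statement

Let $p<r<q=\infty$. For $f=x$ or $f=y$, put $f_k=f\,\mathbf 1_{\{|f|\le k\}}$. Then
$$
(f-f_k)^*\le f^*\,\mathbf 1_{(0,n_f(k))},\qquad n_f(k)\to0\quad(k\to\infty).
$$
Since $r<\infty$, dominated convergence gives $\|x-x_k\|_{pr}\to0$. By (a), $x_k\otimes y\to x\otimes y$ in $L_{p\infty}(\log L)^\alpha$. Since $\alpha<0$, for each fixed $k$ we also have
$$
\|x_k\otimes y-x_k\otimes y_j\|_{p,\alpha,\infty}
\le k\,\|y-y_j\|_{p,\alpha,\infty}
\le k\,\|y\|_{p\infty}\sup_{0<u<n_y(j)}\ln^\alpha(e/u)\longrightarrow0
$$
as $j\to\infty$, where an empty supremum is $0$. The functions $x_k\otimes y_j$ are bounded. So each $x_k\otimes y$ lies in the closure of $L_\infty$, and hence so does $x\otimes y$. ∎

## 3. Complements

### Sharpness

Part (ii) below corresponds to [1, Theorem 2.5] and is included for completeness.

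**Proposition 1.**

*(i) If $r=q=\infty$, equality holds in (a) for $x(s)=y(s)=s^{-1/p}$. Hence $C_p$ is the smallest constant valid for all $r$ and $q$.*

*(ii) For any $p\le r\le q\le\infty$, inequality (a) fails, whatever the constant, if $\alpha$ is replaced by some $\beta>\alpha$.*

*Proof.* Both parts use the identity
$$
\mu\{(s,t)\in I\times I:\ st<\tau\}=\tau\ln(e/\tau),\qquad 0<\tau\le1 .
$$

(i) Here $\alpha=-1/p$ and $\|x\|_{p\infty}=\|y\|_{p\infty}=1$. The identity gives $(x\otimes y)^*(u)=\tau^{-1/p}$ at $u=\tau\ln(e/\tau)$. Take $\tau=e^{1-e}$. Then $u=e\tau$ and $\ln(e/u)=e-1$, so $(x\otimes y)^*(u)\,\varphi_\alpha(u)=C_p$.

(ii) Let $\delta>0$ be small, put $L=\ln(e/\delta)$, and take $x(s)=y(s)=\max(s,\delta)^{-1/p}$. Direct computation gives
$$
\|x\|_{pr}\le L^{1/r},\qquad \|y\|_{pq}\le L^{1/q}.
$$
Let $\delta L<u<1$ and put $\tau=u/\ln(e/u)$, so that $\delta<\tau<u$. On the set $\{st<\tau\}$ we have
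$$
x(s)y(t)\ge\max(st,\delta)^{-1/p}\ge\tau^{-1/p},
$$
and this set has measure $\tau\ln(e/\tau)>u$. Hence $(x\otimes y)^*(u)\ge\tau^{-1/p}$, that is,
$$
(x\otimes y)^*(u)\,\varphi_\beta(u)\ge\ln^{\beta+1/p}(e/u).
$$
For small $\delta$ this applies on the whole interval $(\delta^{1/2},\delta^{1/4})$. That interval has $du/u$-measure $(L-1)/4$, and $\ln(e/u)\ge L/4$ on it. Since $\beta+1/p>0$,
$$
\frac{\|x\otimes y\|_{p,\beta,q}}{\|x\|_{pr}\|y\|_{pq}}
\ge\frac{(L/4)^{\beta+1/p}\,((L-1)/4)^{1/q}}{L^{1/r+1/q}} .
$$
The right side is of order $L^{\beta-\alpha}$, which tends to infinity as $\delta\to0$. ∎

### Functions that are not products

The same argument gives an embedding of a mixed-norm space. For $r=p$ it is the embedding of [5, Lemma 3(i)] on the unit square.

**Proposition 2.** *Let $p,r,q,\alpha$ be as in the theorem. Let $F$ be measurable on $I\times I$, and put $N(s)=\|F(s,\cdot)\|_{pq}$. Then*
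$$
\|F\|_{p,\alpha,q}\le C_p\,\|N\|_{pr}.
$$

*Proof.* The function $N$ is measurable by (1) and Tonelli's theorem, and we may assume $\|N\|_{pr}<\infty$. We use Ryff's theorem [3, Chapter 2, Theorem 7.5]: for every nonnegative, a.e. finite measurable function $N$ on $I$ there is a measure-preserving map $\sigma:I\to(0,1)$ with $N=N^*\circ\sigma$ a.e.

Repeat Step 2 with $m=n_F(\lambda)$ and $h(s)=n_{F(s,\cdot)}(\lambda)$, now discarding the set $\{\sigma\le m/e\}$. This set has Lebesgue measure $m/e$, and its complement has $ds/\sigma(s)$-measure $\ln(e/m)$. Hölder's inequality gives
$$
\varphi_\alpha(n_F(\lambda))\le C_p\,\big\|\sigma(s)^{1/p}\,n_{F(s,\cdot)}(\lambda)^{1/p}\big\|_{L^r(ds/\sigma(s))}.
$$
Step 3 then yields
$$
\|F\|_{p,\alpha,q}\le C_p\,\big\|\sigma(s)^{1/p}N^*(\sigma(s))\big\|_{L^r(ds/\sigma(s))}=C_p\,\|N\|_{pr},
$$
because $\sigma$ preserves measure. ∎

## References

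[1] S. V. Astashkin, *Tensor product in symmetric function spaces*, Collect. Math. **48** (1997), 375–391; arXiv:math/9812155.

[2] S. V. Astashkin, *On bilinear multiplicative operator* (in Russian), in: Theory of Functions of Several Variables, Yaroslavl, 1982, 3–15.

[3] C. Bennett and R. Sharpley, *Interpolation of Operators*, Academic Press, 1988.

[4] T. Chen and W. Sun, *Iterated weak and weak mixed-norm spaces with applications to geometric inequalities*, J. Geom. Anal. **30** (2020), 4268–4323.

[5] R. Mandel, *Real interpolation for mixed Lorentz spaces and Minkowski's inequality*, arXiv:2303.00607 (2023).

[6] R. O'Neil, *Integral transforms and tensor products on Orlicz spaces and $L(p,q)$ spaces*, J. Analyse Math. **21** (1968), 1–276.
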